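\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sur}{Sur}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Random many-to-one matchings: the law of the minimum weight\\ and the exact convergence time of belief propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give i.i.d.\ weights to the edges of the complete bipartite graph with sides of sizes $n$ and $\lceil n/\alpha\rceil$, where $\alpha>1$. For exponential weights, Khandwawala found the limiting expected weight of the best many-to-one matching, and showed that belief propagation (BP) followed by a patching step is asymptotically optimal. We treat weights of every pseudo-dimension $d>0$. We identify the limit and prove a central limit theorem. We show that the error of BP decays exponentially, at a rate given by the top eigenvalue $\rho<1$ of an integral operator. BP settles on the exact optimum, without patching, after $(1+o(1))\log n/\log(1/\rho)$ rounds and no sooner. For exponential weights we also find the distribution of the minimum weight for all sizes of the two sides.
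\end{abstract}

\section{Introduction}
Let $A$ and $B$ be sets of sizes $n\ge m$, and give each edge $ab$ of the complete bipartite graph between them a weight $\xi_{ab}\ge0$. We call the elements of $A$ \emph{rows} and those of $B$ \emph{columns}. A many-to-one matching is an onto map $f:A\to B$, and its cost is $\sum_a\xi_{af(a)}$. Minimizing this cost is a step in genome assembly \cite{BKSS}, and the minimum serves as a distance between point sets \cite{EM}.

Khandwawala \cite{K} studied the problem for i.i.d.\ exponential weights and $m=\lceil n/\alpha\rceil$, $\alpha>1$. He computed the limit of the expected minimum cost. He also proved that the output of a belief propagation (BP) algorithm can be patched into a matching of nearly optimal cost, when first $n$ and then the number of iterations tend to infinity. As he explains, the mean-field model for points in $\mathbf R^d$ has $\Prob(\xi<x)\approx x^d$ near zero. The exponent $d$ is called the pseudo-dimension, and exponential weights have $d=1$.

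We strengthen both theorems and extend them to all $d>0$. In particular, we determine how long BP takes to find the optimal matching itself.

\section{Background and overview of the methods}
The proofs in \cite{K} follow Aldous's objective method for the assignment problem \cite{Ald}, and the analyses of BP for assignment \cite{SS} and edge cover \cite{KS}. Bayati, Shah and Sharma \cite{BSS} showed that BP solves any assignment problem with a unique optimum. Their bound on the number of iterations is at least linear in $n$. Like them, we trace an error of BP to a long and cheap alternating walk.

For minimum matching in pseudo-dimension $d$, the limit was established by W\"astlund \cite{W12} for $d\ge1$ and by Larsson \cite{Lar} for $d<1$. The idea of counting influential paths with an integral operator comes from these papers. Salez \cite{Sal} proved uniqueness for the corresponding cavity equation when $d>1$, and our combination of monotonicity with a conservation identity is in the same spirit. Cao \cite{Cao} proved central limit theorems for edge cover and diluted matching, and Mordant \cite{Mor} proved one for assignment with uniform weights. For ours we use the martingale method of Kesten and Lee \cite{KL}.

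For exponential weights, the exact mean of the assignment problem is due to \cite{LW,NPS}, and W\"astlund \cite{W26} gave a recursion for its moment generating function. Hessler and W\"astlund \cite{HW} extended the exact approach to moments to polymatroid flow problems, a class that can express the many-to-one constraint.

We work on the finite graph, with the least optimal dual variables, which we call prices. Their interpretation as marginal costs and their monotonicity are classical for assignment \cite{Leo,Sha}. The tight dual constraints form a forest. Mordant \cite{Mor} used such a tree as a change of variables for the square assignment problem. For square exponential matrices, D'Ambrosio \cite[Section 5.2]{DA} showed that it is a weighted random spanning tree and that the gaps between the dual variables are independent exponentials. Lemma~\ref{lem:law} and the determinant in Section~\ref{sec:exp} adapt these ideas.

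\section{Contributions of this paper}
Local weak convergence describes a bounded number of iterations of BP. Exact optimality requires control of every row for about $\log n$ iterations, and at that depth neighborhoods contain cycles. We show that, to first order, the convergence time of BP is the height of the price forest. We bound this height from above by exposing a path one matched pair at a time, and from below by Wilson's algorithm. Both bounds need only convergence in probability of the empirical distributions of the dual variables, with no rate. This is why they apply to every $d>0$. For exponential weights, we represent the cost by an occupancy problem and an infinite-server queue.

We do not determine the second-order term of the convergence time, and we evaluate the limiting variance only for exponential weights.

\section{Main results}
Fix $\alpha>1$ and $d>0$, and let $m=\lceil n/\alpha\rceil$. The weights are i.i.d., have finite moments of all orders, and have a density asymptotic to $d\,x^{d-1}$ as $x\downarrow0$. We multiply them by $n^{1/d}$, and write $M_n$ for the resulting minimum cost. Put
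\[
N(z)=(z^+)^d,\qquad h(z)=d\,z^{d-1}\ind_{\{z>0\}}.
\]
Let $w>0$ solve $w+e^{-w}=\alpha$, and let $\kappa=e^{-w}/\alpha$.

Our recursive distributional equation (RDE) concerns independent random variables $X\in\mathbf R$ and $Y\ge0$, with tails $F(x)=\Prob(X>x)$ and $G(y)=\Prob(Y>y)$:
\begin{equation}\label{eq:rde}
F(x)=e^{-\E N(x+Y)/\alpha}\quad(x\in\mathbf R),\qquad G(y)=e^{-\E N(X+y)}\quad(y\ge0).
\end{equation}

\begin{theorem}\label{thm:cost}
The RDE has exactly one solution with finite moments of all orders. There is $\sigma^2\in(0,\infty)$ such that
\[
\frac{\E M_n}{n}\to\frac{d}{\alpha(d+1)}\E\bigl((X+Y)^+\bigr)^{d+1},\qquad
\frac{\Var M_n}{n}\to\sigma^2,\qquad
\frac{M_n-\E M_n}{\sqrt n}\Rightarrow\mathcal N(0,\sigma^2).
\]
\end{theorem}

For exponential weights the first limit is Theorem~1 of \cite{K}.

BP starts from $Y^0_{b\to a}=0$, and one round consists of the updates
\begin{equation}\label{eq:bp}
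X^k_{a\to b}=\min_{b'\ne b}\bigl(\xi_{ab'}-Y^k_{b'\to a}\bigr),\qquad
Y^{k+1}_{b\to a}=\min_{a'\ne a}\bigl(\xi_{a'b}-X^k_{a'\to b}\bigr)^+.
\end{equation}
After $k$ rounds, row $a$ selects the set of columns $b$ that minimize $\xi_{ab}-Y^k_{b\to a}$. These are the decisions of the rows at iteration $2k$ of the algorithm in \cite{K}. (That algorithm also carries a second sequence of messages, which never interacts with this one and which we do not use.) Let $f$ be the optimal matching, and let $W_k$ be the number of rows $a$ whose selection is not $\{f(a)\}$. Let $T_n$ be the least $k$ such that $W_j=0$ for all $j\ge k$.

For $y,y'\ge0$ define
\begin{equation}\label{eq:L}
\Gamma(y,y')=\frac1\alpha\int_{\mathbf R}h(x+y)h(x+y')F(x)\rd x,\qquad
Lv(y)=\int_0^\infty\Gamma(y,y')G(y')v(y')\rd y'.
\end{equation}
Let $\mathcal B$ be the space of continuous functions on $[0,\infty)$ with finite norm $\sup_y|v(y)|/(1+y)^{d+1}$. Let $\rho=\rho(\alpha,d)$ be the spectral radius of $L$ on $\mathcal B$.

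\begin{theorem}\label{thm:bp}
We have $0<\rho<1$, and the following hold.
\begin{enumerate}
\item For every $\beta>\rho$, the variables $\sup_{k\ge0}W_k/(n\beta^k)$ are tight.
\item If $k=k_n\to\infty$ and $\limsup k/\log n<1/\log(1/\rho)$, then $(W_k/n)^{1/k}\to\rho$ in probability.
\end{enumerate}
Consequently
\[
\frac{T_n}{\log n}\to\frac1{\log(1/\rho)}\quad\text{in probability}.
\]
For $d=1$ we have $\rho=\lambda^{-2}$, where $\lambda$ is the least positive number for which $v(s)={}_2F_1(\lambda,-\lambda;1;s)$ satisfies $v(\kappa)+w\kappa v'(\kappa)=0$.
\end{theorem}

For example, $\rho(2,1)\approx0.195$. A round takes $O(n^2)$ operations.

The last theorem holds for all $n\ge m\ge1$. Let $M_{n,m}$ be the minimum cost for exponential weights of mean $1$, without rescaling. Throw balls uniformly into $m$ urns until, for the $(n-m+1)$th time, a ball lands in an occupied urn. Let $K$ be the number of urns still empty. Independently, let $n$ customers have arrival times and lengths of stay that are all independent and exponential with mean $1$. Let $I(t)$ count the arrivals up to time $t$, and $Q(t)$ the customers present at time $t$. Let $\tau$ be the time of the $K$th arrival, with $\tau=0$ if $K=0$.

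\begin{theorem}\label{thm:exact}
For all $n\ge m\ge1$,
\begin{equation}\label{eq:exact}
M_{n,m}\overset{\mathrm D}{=}\int_0^\tau\frac{1+Q(t)}{1+I(t)}\rd t+\frac1m\int_\tau^\infty Q(t)\rd t .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:exact}
With $\mathcal H_j=\sum_{i=1}^j1/(n+1-i)$,
\[
\E M_{n,m}=\frac nm+\sum_{j=1}^{m-1}\Prob(K\ge j)\Bigl(\frac{\mathcal H_j}{j}-\frac{\mathcal H_{j-1}}{m}\Bigr).
\]
For exponential weights, with $\theta=\log(\alpha/w)$, the variance in Theorem~\ref{thm:cost} is
\[
\sigma^2=\int_0^\theta\Bigl(\frac{t^2e^t}{(e^t-1)^2}-te^t\log^2\bigl(\alpha(1-e^{-t})\bigr)\Bigr)\rd t+\alpha w(1+\theta)+\alpha\theta^2(e^w-1).
\]
\end{corollary}

Below, $C$ and $c$ are positive constants that do not depend on $n$, and w.h.p.\ means with probability tending to $1$.

\section{Prices and the price forest}
Let $H$ be a complete bipartite graph with at least as many rows as columns. Assume that its weights are linearly independent over the rationals, as is almost surely the case. Write $M(H)$ for the minimum cost and $f$ for the optimal matching. Define
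\[
p_b(H)=\bigl(M(H)-M(H-b)\bigr)^+,\qquad q_a(H)=M(H)-M(H-a).
\]
Here $p_b=0$ if $b$ is the only column, and $q_a$ is defined when rows outnumber columns. We call $p_b$ the \emph{price} of $b$. A column is \emph{positive} if its price is positive, and \emph{multiple} if $f$ gives it at least two rows.

A vector $\pi\in[0,\infty)^B$ has \emph{potentials} $v_a=\min_b(\xi_{ab}-\pi_b)$. Every matching costs at least $\sum_av_a+\sum_b\pi_b$. We say that $\pi$ \emph{supports} $f$ if $f$ attains this bound, that is, if each $f(a)$ attains the minimum in $v_a$ and $\pi$ vanishes on multiple columns. In that case the same bound for $H-b$ and $H-a$ gives
\begin{equation}\label{eq:dual}
p_b\le\pi_b,\qquad q_a\le v_a.
\end{equation}

For each row $a$ and column $b\ne f(a)$, draw an arc from $f(a)$ to $b$ with \emph{gain} $\xi_{af(a)}-\xi_{ab}$. To \emph{shift} along a path or cycle is to move each of its rows along its arc. By optimality, cycles have negative gain, and so do nonempty paths that start at a multiple column.

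\begin{lemma}\label{lem:det}
\begin{enumerate}
\item The price $p_b$ is the largest gain of a path from $b$, the empty path included, and $p$ supports $f$. Let $u$ be its potentials, put $r_{ab}=\xi_{ab}-u_a-p_b\ge0$, and call $ab$ \emph{tight} if $r_{ab}=0$. The row of a positive column $b$ has exactly two tight edges. They go to $b$ and to the next column on the best path from $b$, called the \emph{parent} of $b$. Every other row has exactly one tight edge.
\item If rows outnumber columns, some supporting vector $\bar p$ has potentials $q$.
\item Whenever the terms are defined,
\begin{equation}\label{eq:rec}
q_a(H)=\min_b\bigl(\xi_{ab}-p_b(H-a)\bigr),\qquad p_b(H)=\min_a\bigl(\xi_{ab}-q_a(H-b)\bigr)^+,
\end{equation}
and $f(a)$ attains the first minimum.
\item Deleting a row weakly increases every $p_b$ and decreases every $q_a$. Deleting a column has the opposite effects.
\end{enumerate}
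\end{lemma}

\begin{proof}
(a) Let $\pi_b$ be the largest gain of a path from $b$. It vanishes on multiple columns. Since cycles have negative gain, $\pi_{f(a)}\ge\xi_{af(a)}-\xi_{ab}+\pi_b$ for $b\ne f(a)$, with equality exactly when this arc begins the unique best path from $f(a)$. So $\pi$ supports $f$ and has the stated tight edges. If $\pi_b>0$, shifting along the best path gives a matching of $H-b$ of cost $M(H)-\pi_b$. With \eqref{eq:dual}, this proves $p=\pi$.

(b) Let $-\bar p_b$ be the largest gain of a path from a multiple column to $b$. As in (a), $\bar p$ supports $f$. Delete $a$ and shift along the best path into $f(a)$. This gives a matching of $H-a$ of cost $M(H)-\xi_{af(a)}+\bar p_{f(a)}$, so the second inequality of \eqref{eq:dual} is an equality.

(c) The best matching that sends $a$ to $b$ costs $\xi_{ab}+\min\{M(H-a),M(H-a-b)\}$. This gives the first identity. For the second, let $z=\min_a(\xi_{ab}-q_a(H-b))$. Giving $b$ a single row shows that $M(H)\le M(H-b)+z$. If $z>0$, extend $\bar p(H-b)$ by the value $z$ at $b$. The potentials do not change, so $M(H)\ge M(H-b)+z$.

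(d) This follows from \eqref{eq:rec} by induction on the number of vertices, starting from $p_b=0$ for a single column.
\end{proof}

Joining each positive column to its parent gives the \emph{price forest}, whose roots are the columns of price zero. The \emph{depth} of a column is its distance to its root. For a positive column $b$ we write $a(b)$ for its row and put $s_b=1+p_b+\xi_{a(b)b}$. For other columns $s_b=0$.

\begin{lemma}\label{lem:law}
Let the weights be i.i.d.\ with density $\phi$ and tail $\Phi(z)=\Prob(\xi>z)$. The joint density of $f$, the price forest, the positive prices and $u$ is
\[
\prod_{ab\text{ tight}}\phi(u_a+p_b)\prod_{ab\text{ not tight}}\Phi(u_a+p_b).
\]
Given these data, the weights of the edges that are not tight are independent, each conditioned to exceed $u_a+p_b$.
\end{lemma}

\begin{proof}
Fix an onto map $f$, a set $P$ of columns that are not multiple, and a parent map $P\to B$ without cycles. The edges that should be tight form a forest with exactly one column outside $P$ in each component. Put $p=0$ off $P$. The equations $\xi_{ab}=u_a+p_b$ on these edges then define a triangular change of variables, of determinant $\pm1$, from their weights to $(u,p|_P)$.

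These data are the true ones if and only if $p>0$ on $P$ and $\xi_{ab}>u_a+p_b$ on all other edges. Necessity is Lemma~\ref{lem:det}(a). Conversely, under these conditions $p$ supports $f$, every path from $b$ has gain at most $p_b$, and the path of parents has gain $p_b$. Integrating out the other weights proves the lemma.
\end{proof}

Merge the columns of price zero into one vertex. By Lemma~\ref{lem:law}, given $p$ the price forest is a spanning tree chosen with probability proportional to the product of the conductances
\begin{equation}\label{eq:cond}
\gamma_{bb'}=\int\phi(u+p_b)\phi(u+p_{b'})\prod_{b''\ne b,b'}\Phi(u+p_{b''})\rd u.
\end{equation}
Given the tree as well, the potential of the row that joins $b$ and $b'$ has density proportional to this integrand.

\section{Recursive distributional equation}
Let $\phi_n$ and $\Phi_n$ be the density and tail of the rescaled weights, and put $\Lambda=(\log n)^{2+3/d}$. Uniformly in $z\le3\Lambda$,
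\begin{equation}\label{eq:scale}
n\phi_n(z)=(1+o(1))h(z),\qquad -n\log\Phi_n(z)=(1+o(1))N(z).
\end{equation}
In the lemmas of this section and the next, $H$ may have any deterministic numbers $n+o(n)$ of rows and $m+o(n)$ of columns. Put $\mu_a=\min_b\xi_{ab}$.

\subsection{Moment bounds}
We bound the dual variables by expansion, as Frieze and Sorkin \cite{FS} do for assignment.

\begin{lemma}\label{lem:mom}
Every moment of $p_b$, $s_b$, $|q_a|$, $\mu_a$ and $\xi_{af(a)}$ is bounded uniformly in $n$. W.h.p.\ all these variables, and the weights of all tight edges, are at most $\Lambda$.
\end{lemma}

\begin{proof}
Put $\alpha'=(1+\alpha)/2$ and $z_j^d=C_0(\log(en/j)+j^{-1}\log^2n)$. The probability that some $j$ columns have at most $\alpha'j$ neighbors through edges of weight at most $z_j$ is at most
\[
(Cn/j)^{(1+\alpha')j}\exp(-cjz_j^d)\le e^{-2\log^2n},
\]
if $C_0$ is large. Suppose that this happens for no $j$.

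Let $\bar p_{(j)}$ be the $j$th largest entry of $\bar p$, and zero if there are fewer than $j$ columns. Since $\bar p$ supports $f$, we have $\bar p_{f(a)}\ge\bar p_b-\xi_{ab}$, and a column with $\bar p_b>0$ has only one row. Applying this to the neighbors of the top $j$ columns gives $\bar p_{(j)}\le z_j+\bar p_{(\lceil\alpha'j\rceil)}$. Hence $\bar p_{(j)}\le Cz_j\log(en/j)$. It follows that $\max_b\bar p_b=o(\Lambda)$ and that $\sum_b\bar p_b^{\,t}=O(n)$ for each $t>0$.

Also $\Prob(\mu_a>z)\le e^{-cz^d}$ for $z\le(\log n)^{3/d}$. On the exceptional events, whose probability is smaller than any power of $n$, we bound $\bar p_b$ and $\mu_a$ by the largest weight, whose moments grow polynomially. Finally, $p_b\le\bar p_b$, $-\bar p_{f(a)}\le q_a\le\mu_a$, and a tight edge has $\xi_{ab}\le\mu_a+p_b$. Exchangeability gives the stated bounds.
\end{proof}

\subsection{Solution to the RDE}
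By a solution we mean one with all moments finite. Define iterates $Y_0=0,X_0,Y_1,X_1,\dots$ by applying the two halves of \eqref{eq:rde} in turn.

\begin{lemma}\label{lem:unique}
Any solution $(X,Y)$ satisfies $\E N(X+Y)=\alpha$ and $G(0)=e^{-w}$, and is the weak limit of $(X_r,Y_r)$. In particular there is at most one solution.
\end{lemma}

\begin{proof}
The functions $F$ and $G$ are continuous on their domains. So $-\log F(X)$ is a standard exponential variable $\mathcal E$, and $-\log G(Y)$ has the law of $\max\{w',\mathcal E\}$, where $w'=\E N(X)$. Taking expectations in \eqref{eq:rde} gives
\[
\alpha=\E N(X+Y)=w'+e^{-w'}.
\]
Thus $\E N(X)=w$ for every solution.

Both halves of \eqref{eq:rde} reverse the stochastic order. So $Y_r$ increases to some $Y_\infty\preceq Y$, and $X_r$ decreases to some $X_\infty\succeq X$. By dominated convergence these limits form a solution. Hence $\E N(X_\infty)=\E N(X)$, and the tails of $X_\infty$ and $X$ agree on $[0,\infty)$. At $x=0$ this says that $\E N(Y_\infty)=\E N(Y)$. So $Y_\infty$ has the law of $Y$, and then $X_\infty$ has the law of $X$.
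\end{proof}

\begin{lemma}\label{lem:conv}
A solution exists. The empirical distributions of $(q_a)$ and $(p_b)$ converge in probability, weakly and with all moments, to the laws of $X$ and $Y$.
\end{lemma}

\begin{proof}
Regard $H$ as a corner of an infinite i.i.d.\ array. For $|t|\le2\sqrt n$, let $H^t$ be the corner with $t$ fewer rows and $t$ more columns. By Lemma~\ref{lem:det}(d),
\[
\Xi(t)=\E\bigl[\arctan p_1(H^t)-\arctan q_1(H^t)\bigr]
\]
is nondecreasing. It is bounded, so we can choose $t=t_n\in[0,\sqrt n]$ with $\Xi(t+2)-\Xi(t-2)\to0$. By monotonicity, exchangeability and Lemma~\ref{lem:mom}, deleting at most two given rows, or at most two given columns, from $H^t$ changes any other given $p_b$ or $q_a$ by $o(1)$ in every $L^s$.

Let $H'$ be $H^t$ without rows $1$ and $2$. For $a=1,2$ we obtain from \eqref{eq:rec} that
\[
q_a(H^t)=\min_b\bigl(\xi_{ab}-p_b(H')\bigr)+o_P(1).
\]
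Given $H'$, these two minima are independent. By \eqref{eq:scale}, their conditional tail at $x$ is
\[
\exp\Bigl(-\frac1n\sum_bN\bigl(x+p_b(H^t)\bigr)\Bigr)+o_P(1).
\]
Let $\psi$ be bounded and Lipschitz, and let $\Psi$ be its integral against the law whose tail is this exponential. Then $\E[(\psi(q_1)-\Psi)(\psi(q_2)-\Psi)]\to0$. By exchangeability, the average of $\psi(q_a(H^t))$ over the rows is $\Psi+o_P(1)$. The same argument applies to the columns.

By Lemma~\ref{lem:mom}, the pair of empirical distributions of $H^t$ is tight for the topology of weak convergence with all moments. We have shown that every limit point almost surely solves \eqref{eq:rde}. So a solution exists, and by Lemma~\ref{lem:unique} the assertion holds for $H^t$. Likewise it holds for $H^{t'}$ with some $t'\in[-\sqrt n,0]$.

Finally, $p_1(H^{t'})\le p_1(H)\le p_1(H^t)$, and the outer variables have the same limit law. So their difference is $o_P(1)$. The same holds for $q_1$, and the assertion for $H$ follows.
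\end{proof}

By \eqref{eq:scale} and monotonicity in $x$, it follows that
\begin{equation}\label{eq:prod}
\sup_x\Bigl|\prod_b\Phi_n(x+p_b)-F(x)\Bigr|\to0\quad\text{in probability}.
\end{equation}
This also holds uniformly over the omission of any one or two factors.

\subsection{Evaluating the cost}
By Lemma~\ref{lem:det}(c), the density of $\xi_{af(a)}$ at $z$, given $H-a$, is
\[
\phi_n(z)\sum_b\prod_{b'\ne b}\Phi_n(z-p_b+p_{b'}),
\]
where the prices are those of $H-a$. By \eqref{eq:prod} it converges in probability to $\alpha^{-1}h(z)\Prob(X+Y>z)$. This limit has integral $\E N(X+Y)/\alpha=1$. Scheff\'e's lemma and Lemma~\ref{lem:mom} give
\[
\frac{\E M_n}n=\E\xi_{af(a)}\to\frac1\alpha\int_0^\infty zh(z)\Prob(X+Y>z)\rd z,
\]
which is the first limit in Theorem~\ref{thm:cost}.

\subsection{Completing the proof of Theorem~\ref{thm:cost}}
The \emph{$R$-ball} of a vertex is its weighted neighborhood of radius $R$ in the graph of edges of weight at most $R$. By \eqref{eq:scale} and breadth-first exploration, the $R$-balls of finitely many given vertices converge in total variation to independent balls in two-type Poisson trees. Call a quantity attached to a vertex \emph{local} if it can be approximated arbitrarily well in probability, for large $n$, by a fixed bounded function of some $R$-ball.

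We first show that $q_a$ is local. Truncate \eqref{eq:rec} by setting $p^0=0$ and
\[
q^r_a(H)=\min_b\bigl(\xi_{ab}-p^r_b(H-a)\bigr),\qquad p^{r+1}_b(H)=\min_a\bigl(\xi_{ab}-q^r_a(H-b)\bigr)^+.
\]
By induction $0\le p^r_b\le p_b$ and $q_a\le q^r_a\le\mu_a$. So for large $R$, each minimum is at most $R$ with probability close to $1$. The two quantities in each term are independent. Outside an event of probability $o(1)$, the expected number of terms that are at most $R$ and have $\xi_{ab}>2R$ is therefore at most
\[
C\E[N(2p_b);p_b>R]+C\E[N(2\mu_a);\mu_a>R],
\]
which is small. Thus we may restrict the minima to edges of weight at most $2R$. By induction on $r$, the quantities $p^r_b$ and $q^r_a$ are local and converge in law to $Y_r$ and $X_r$. Now $q_a\le q^r_a$, $q_a\Rightarrow X$ and $X_r\Rightarrow X$. Hence $q_a$ is local, and by Lemma~\ref{lem:mom} the approximation also holds in $L^2$.

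Let $\mathcal F_i$ be generated by the first $i$ rows. Since $M(H-i)$ does not depend on row $i$, the martingale differences of $M_n$ are
\[
D_i=\E[q_i\mid\mathcal F_i]-\E[q_i\mid\mathcal F_{i-1}].
\]
They have bounded fourth moments. Define $\tilde D_i$ in the same way from a bounded local approximation $\tilde q_i$. Then $\E|D_i^2-\tilde D_i^2|\le C\|q_i-\tilde q_i\|_2$.

Take independent copies $H'$ and $H''$ of $H$. Let $\Delta'_i$ be the value of $\tilde q_i$ with the rows after $i$ taken from $H'$, minus its value with row $i$ also taken from $H'$. Define $\Delta''_i$ from $H''$. Then $\tilde D_i^2=\E[\Delta_i'\Delta_i''\mid H]$. The product $\Delta_i'\Delta_i''$ is a bounded function of the $R$-ball of $i$ in the union of the three graphs, with edges marked by their graph and rows marked as before or after $i$. This marked ball converges in total variation when $i/n$ converges, and the balls of two distinct rows are asymptotically independent. So $n^{-1}\sum_i\Delta_i'\Delta_i''$ converges in $L^2$ to a constant, and so does $n^{-1}\sum_i\tilde D_i^2$.

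Refining the approximation, we find that $n^{-1}\sum_iD_i^2$ converges in $L^1$ to a constant $\sigma^2$. Also $n^{-1}\E\max_iD_i^2\to0$. These two facts give the limit of the variance and, by the martingale central limit theorem \cite[Theorem 3.2]{HH}, the normal limit.

It remains to show that $\sigma>0$. The event $\{\mu_i>1\}$ has probability tending to $e^{-1/\alpha}$. Given this event, $q_i$ converges in law to a variable with tail $\exp(-\alpha^{-1}\E(N(x+Y)-1)^+)$, whose mean is larger than $\E X$. So $\E[D_i\mid\mu_i>1]=\E[q_i\mid\mu_i>1]-\E q_i$ is bounded away from zero. \qed

\section{Depth of the price forest}
\subsection{The operator $L$}
By \eqref{eq:rde}, $F\le e^{-cN}$ and $G\le e^{-cN}$ for all small $c>0$. Fix such a $c$, put
\[
F_\eps=\min\{F+\eps,e^{-cN}\},\qquad G_\eps=\min\{G+\eps,e^{-cN}\},
\]
and let $L_\eps$ be $1+\eps$ times the operator \eqref{eq:L} built from $F_\eps$ and $G_\eps$. Put $\eta(y)=\E h(X+y)$. By \eqref{eq:rde}, $Y$ has density $G\eta$ on $(0,\infty)$, and $X$ has density $\alpha^{-1}F(x)\E h(x+Y)$.

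\begin{lemma}\label{lem:op}
The operator $L$ is compact, $0<\rho<1$, and $Lv=\rho v$ for some positive $v\in\mathcal B$. If $\beta>\rho$ and $\eps$ is small, then $\|L_\eps^\ell\|\le C\beta^\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
For $\|v\|\le1$ and $0\le\eps\le1$, the function $F_\eps(x)\int_0^\infty h(x+y)G_\eps(y)v(y)\rd y$ is bounded in absolute value by $C(1+|x|)^{-d-2}$. We obtain $L_\eps v$ by integrating it against translates of the locally integrable function $h$. So the functions $L_\eps v$ are locally equicontinuous and bounded by $C(1+y)^d$, and they form a relatively compact set in $\mathcal B$. In particular $L$ is compact.

The positive operator $L_\eps-L$ attains its norm at the function $(1+y)^{d+1}$. The image of this function tends to zero pointwise as $\eps\to0$, and hence in norm by compactness. Upper semicontinuity of the spectral radius gives the last assertion.

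Since $\Gamma>0$, a nonzero $v_0\ge0$ of compact support has $Lv_0\ge c'v_0$ for some $c'>0$. So $\rho>0$. The Krein--Rutman theorem gives a nonnegative eigenfunction $v$ for $\rho$, and it is positive because $\Gamma>0$. The formula for the density of $X$ gives
\[
\eta(y)=\E\Gamma(y,Y)=\int_0^\infty\Gamma(y,y')G(y')\eta(y')\rd y'+(1-e^{-w})\Gamma(y,0).
\]
Multiply by $v(y)G(y)$ and integrate. As $\Gamma$ is symmetric, we obtain
\[
(1-\rho)\E[v(Y);Y>0]=(1-e^{-w})\rho v(0)>0.
\]
Hence $\rho<1$.
\end{proof}

For $d=1$, the solution found in \cite{K} is $G(y)=\alpha/(1+we^{w+y})$, and $\Gamma(y,y')=-\alpha^{-1}\log G(\min\{y,y'\})$. Eigenfunctions with nonzero eigenvalue are therefore bounded. In the variable $s=G(y)/\alpha\in(0,\kappa]$, the equation $Lv=\lambda^{-2}v$ reads
\[
v(s)=-\lambda^2\int_0^\kappa\log\bigl(\alpha\max\{s,t\}\bigr)\frac{v(t)}{1-t}\rd t.
\]
For bounded $v$ this is equivalent to $(1-s)(sv')'+\lambda^2v=0$ together with $v(\kappa)+w\kappa v'(\kappa)=0$. The bounded solutions of the differential equation are the multiples of ${}_2F_1(\lambda,-\lambda;1;s)$. This proves the formula for $\rho$ in Theorem~\ref{thm:bp}.

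\subsection{Counting paths in the forest}
A \emph{segment} of length $\ell\ge0$ is a sequence $b_0,\dots,b_\ell$ of positive columns in which $b_{i+1}$ is the parent of $b_i$.

\begin{lemma}\label{lem:forest}
For every $\beta>\rho$ and $t\ge0$, the following variables are tight:
\[
\frac1n\sum_{\ell\ge0}\ \sum_{\text{segments of length }\ell}\beta^{-\ell}(s_{b_0}s_{b_\ell})^t.
\]
\end{lemma}

\begin{proof}
Fix $\rho<\beta_1<\min\{\beta,1\}$, and fix $\eps$ with $\|L_\eps^\ell\|\le C\beta_1^\ell$.

\emph{Step 1: good graphs.} Consider graphs obtained from $H$ by deleting at most $\log^2n$ rows and as many columns. Call such a graph \emph{good} if its two empirical distributions are within L\'evy distance $\delta$ of the laws of $X$ and $Y$. For small $\delta$ and large $n$, a good graph satisfies
\begin{equation}\label{eq:good}
\prod_{b\ne b'}\Phi_n(x+p_b)\le F_\eps(x),\qquad\prod_a\Phi_n(y+q_a)\le G_\eps(y)
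\end{equation}
for all $b'$, all $x\le\Lambda$ and all $0\le y\le\Lambda$. Indeed, the bounds $F+\eps$ and $G+\eps$ follow from \eqref{eq:scale} and Fatou's lemma at finitely many points, and then from monotonicity. The bounds $e^{-cN}$ hold because $p_b\ge0$ and a fixed positive fraction of the $q_a$ are positive.

\emph{Step 2: clean segments.} For a segment of length $\ell\le\log^2n$, put $a_i=a(b_i)$, $y_i=p_{b_i}$ and $x_i=u_{a_i}$. Let $H_i$ be $H$ without the vertices $a_j,b_j$, $j<i$. The restriction of $f$ is optimal in $H_i$ and is supported by the restriction of $p$. The best path from $b_\ell$ survives in $H_\ell$, so $p_{b_\ell}$ and $s_{b_\ell}$ have the same values in $H_\ell$ as in $H$. For $i<\ell$ we have
\begin{equation}\label{eq:path}
\xi_{a_ib_{i+1}}=x_i+y_{i+1},\qquad\xi_{a_ib_i}=x_i+y_i.
\end{equation}
By \eqref{eq:dual}, all rows $a$ and columns $b$ of $H_{i+1}$ satisfy
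\begin{equation}\label{eq:side}
\xi_{a_ib}\ge x_i+p_b(H_{i+1}),\qquad\xi_{ab_i}\ge y_i+q_a(H_{i+1}).
\end{equation}
Call the segment \emph{clean} if, for every $i<\ell$, the graph $H_{i+1}$ is good, and $y_i$ and the two weights in \eqref{eq:path} are at most $\Lambda$.

Now fix distinct vertices $b_0,a_0,\dots,a_{\ell-1},b_\ell$. Define $y_\ell=p_{b_\ell}(H_\ell)$, and define $x_i,y_i$ backwards by \eqref{eq:path}. They are functions of $H_i$. Let $E_i$ be the event that $y_i>0$, that \eqref{eq:side} holds, and that the $i$th condition for being clean holds. It also depends only on $H_i$. The edges at $a_i$ and $b_i$ are independent of $H_{i+1}$. So \eqref{eq:scale} and \eqref{eq:good} give, for $v\ge0$,
\[
|A|\,|B|\,\E\bigl[v(y_i)\ind_{E_i}\mid H_{i+1}\bigr]\le L_\eps v(y_{i+1}).
\]
For $i=0$ we may replace $v(y_0)$ by $s_{b_0}^t=(1+x_0+2y_0)^t$. The right side is then replaced by $C(1+y_1)^d$, as in the proof of Lemma~\ref{lem:op}.

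Apply these bounds for $i=0,1,\dots,\ell-1$, and sum over the choices of vertices. For any nonnegative function $J$ of a graph with a marked column, we get
\begin{equation}\label{eq:first}
\E\sum_{\text{clean, length }\ell}s_{b_0}^t\,J(H_\ell,b_\ell)\le Cn\beta_1^\ell\,\E\bigl[s_b(H')^{t+d+1}J(H',b)\bigr].
\end{equation}
Here $H'$ is an i.i.d.\ graph with $\ell$ fewer rows and columns than $H$, and $b$ is a given column. The case $\ell=0$ is trivial.

\emph{Step 3: the depth of a given column is tight.} Let $J(H',b)$ indicate that $b$ is positive and that $H'-b-a(b)$ is not good. For every $R$,
\[
\E J\le\Prob(s_b>R)+\sum_a\Prob(\xi_{ab}\le R)\Prob(H'-a-b\text{ is not good}).
\]
So $\E J\to0$ by Lemmas~\ref{lem:mom} and~\ref{lem:conv}. On the likely event of Lemma~\ref{lem:mom}, a segment that is not clean has a clean initial part $b_0,\dots,b_i$ with $J(H_i,b_i)=1$. For fixed $\ell$, \eqref{eq:first} and the Cauchy--Schwarz inequality show that the expected number of such parts with $i<\ell$ is $o(n)$. Using \eqref{eq:first} again with $J=1$, we obtain
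\[
\limsup_n\Prob(b\text{ has depth greater than }\ell)\le C\beta_1^\ell.
\]

\emph{Step 4: all short segments are clean.} Define the \emph{trace} of a column to be its path of tight edges to its root. Define the trace of a row $a$ to be the symmetric difference of the optimal matchings of $H$ and $H-a$. The restriction of $f$ to the other rows is the cheaper of the optima of $H-a$ and $H-a-f(a)$. So the trace of $a$ is the edge $af(a)$ followed by the trace of $f(a)$ in $H-a$. Its length is tight, by Step 3 for $H-a$ and a union bound over the edges at $a$ of weight at most $R$.

Let $S$ be a set of positive columns together with their rows. If the trace of $b$ avoids $S$, then $p_b(H-S)=p_b(H)$ by Lemma~\ref{lem:det}(a). If the trace of $a$ avoids $S$, then the pairs in $S$ are isolated edges of both optimal matchings, and so $q_a(H-S)=q_a(H)$.

All but $o_P(n)$ vertices have a trace with at most $\log\log n$ edges, each of weight at most $\Lambda$. W.h.p.\ each vertex has at most $4\Lambda^d$ edges of such weight. Then any set of $2\log^2n$ vertices meets only $n^{o(1)}$ of these traces. By Lemma~\ref{lem:conv}, w.h.p.\ $H-S$ is good for all $S$ with $|S|\le2\log^2n$ simultaneously.

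So w.h.p.\ every segment of length at most $\log^2n$ is clean. By \eqref{eq:first}, w.h.p.\ there is then no segment of length $\lfloor\log^2n\rfloor$, and hence no longer one. Finally, take $J=s_b^t$ in \eqref{eq:first}, multiply by $\beta^{-\ell}$, sum over $\ell$, and use Markov's inequality.
\end{proof}

\section{Belief propagation}
\subsection{Messages and prices}
For a positive column $b$, define the \emph{deficit} $e^k(b)=p_b-Y^k_{b\to a(b)}\le p_b$. For distinct positive columns, write $r(b,b')=r_{a(b)b'}$.

\begin{lemma}\label{lem:walk}
\begin{enumerate}
\item If row $a$ is wrong after $k$ rounds, then there is a walk $b_0,\dots,b_k=f(a)$ of positive columns, with consecutive columns distinct, such that
\begin{equation}\label{eq:walk}
\sum_{j=i}^{k-1}r(b_j,b_{j+1})\le p_{b_i}\quad\text{for all }i.
\end{equation}
\item If $b_0,\dots,b_k$ is a segment and the parent of $b_k$ has price zero, then $a(b_k)$ is wrong after $k$ rounds.
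\end{enumerate}
\end{lemma}

\begin{proof}
We first show by induction that
\begin{equation}\label{eq:forward}
Y^k_{b\to a}\le p_b,\quad\text{and hence}\quad\xi_{ab}-Y^k_{b\to a}\ge u_a+r_{ab},\qquad\text{whenever }b\ne f(a).
\end{equation}
This is clear for $k=0$. If it holds for $k$, then $X^k_{a'\to f(a')}\ge u_{a'}$ for every $a'$. Taking $a'\in f^{-1}(b)$ in \eqref{eq:bp} gives it for $k+1$.

(a) For $b=f(a)$ we have $\xi_{ab}-Y^k_{b\to a}=u_a+p_b-Y^k_{b\to a}$. If $p_b=0$, then $a$ has no other tight edge, and it decides correctly by \eqref{eq:forward}. It also does so if $p_b>0$ and $e^k(b)<0$. So for a wrong row, $f(a)$ is positive and $e^k(f(a))\ge0$.

Suppose that $e^{j+1}(b)\ge0$. Let $a'$ attain the minimum defining $Y^{j+1}_{b\to a(b)}$, and put $b'=f(a')\ne b$. Since $X^j_{a'\to b}\le\xi_{a'b'}-Y^j_{b'\to a'}$, we obtain
\[
p_{b'}-Y^j_{b'\to a'}\ge e^{j+1}(b)+r_{a'b}.
\]
If $p_{b'}=0$, this forces $r_{a'b}=0$, contrary to Lemma~\ref{lem:det}(a). So $b'$ is positive and $e^j(b')\ge e^{j+1}(b)+r(b',b)$. Iterating gives the walk.

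(b) Put $a_i=a(b_i)$. We have $e^0(b_0)>0$. If $e^i(b_i)>0$ and $i<k$, then \eqref{eq:forward} gives $X^i_{a_i\to b_{i+1}}>u_{a_i}$, because the only tight edges of $a_i$ go to $b_i$ and $b_{i+1}$. By \eqref{eq:bp}, $e^{i+1}(b_{i+1})>0$. Hence $e^k(b_k)>0$. So row $a_k$ sees a value larger than $u_{a_k}$ at $b_k$, and a value at most $u_{a_k}$ at the parent of $b_k$.
\end{proof}

\subsection{The upper bound: proof of Theorem~\ref{thm:bp}(a)}
Condition on the data of Lemma~\ref{lem:law}, and assume that all $s_b\le\Lambda$. Let $\Theta$ be the variable of Lemma~\ref{lem:forest} with $t=d+1$. We will choose $R$ large, and then $\delta\in(0,1)$ small.

Call an ordered pair $(b,b')$ of positive columns a \emph{jump} if $0<r(b,b')\le p_b$. A jump is \emph{heavy} if $s_b,s_{b'}\le R$ and $r(b,b')>\delta$. Give mass $\delta/\beta$ to heavy jumps. Give mass $1/\beta$ to other jumps and to steps from a column to its parent, and mass $0$ to all other pairs. The mass of a walk is the product of the masses of its steps.

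Every step of a walk satisfying \eqref{eq:walk} has positive mass. From its first heavy jump onwards, the sum in \eqref{eq:walk} is at most $R$. So the walk has at most $R/\delta$ heavy jumps, and its mass is at least $\delta^{R/\delta}\beta^{-k}$.

Suppose that $b'$ is not the parent of $b$, and put $z=u_{a(b)}+p_{b'}$. For $0<x\le p_b$ we have $z+x\le s_b+s_{b'}$, and Lemma~\ref{lem:law} gives
\[
\Prob\bigl(r(b,b')\le x\bigr)\le\frac2n\bigl(N(z+x)-N(z)\bigr).
\]
It follows that the expected mass of $(b,b')$ is at most
\begin{equation}\label{eq:mass}
\frac{C_1}{Rn}(s_bs_{b'})^{d+1},
\end{equation}
where $C_1$ depends only on $d$ and $\beta$. If $\max\{s_b,s_{b'}\}>R$, this follows by taking $x=p_b$. Otherwise it holds for small $\delta=\delta(R)$, by uniform continuity of $N$ on $(-\infty,2R]$.

A simple path consists of segments joined by jumps. So does a simple cycle, and it has at least one jump. These jumps use distinct edges, so their masses are independent. Put $\vartheta=C_1\Theta/R$. By \eqref{eq:mass}, the expected total mass of all simple cycles is at most $\sum_{j\ge1}\vartheta^j$, and that of all simple paths is at most $n\Theta\sum_{j\ge0}\vartheta^j$.

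Since $\Theta$ is tight, we can choose $R$ and $C$ so that, with probability as close to $1$ as we wish, every simple cycle has mass at most $1$ and the simple paths have total mass at most $Cn$. On this event, erasing the loops of a walk does not decrease its mass. By Lemma~\ref{lem:walk}(a), each wrong row $a$ then yields a simple path that ends at $f(a)$ and has mass at least $\delta^{R/\delta}\beta^{-k}$. Different wrong rows give different endpoints. Hence $W_k\le C\delta^{-R/\delta}n\beta^k$ for all $k$. \qed

\subsection{The lower bound: proof of Theorem~\ref{thm:bp}(b)}
Fix $\beta<\rho$ so close to $\rho$ that $n\beta^k/k\to\infty$. By part (a), it suffices to show that for each small $\eps>0$ there is $c>0$ with
\begin{equation}\label{eq:goal}
\liminf_n\Prob(W_k\ge cn\beta^k/k)\ge1-\eps.
\end{equation}
We condition on $p$ and use the conductances \eqref{eq:cond}. Put $\gamma_b=\sum_{b'\ne b}\gamma_{bb'}$. Wilson's algorithm \cite{Wil} generates the spanning tree as follows. Start with any vertex as the root. Repeatedly choose a vertex outside the current tree, run the walk with transition probabilities $\gamma_{bb'}/\gamma_b$ from it until it hits the tree, and add its loop erasure.

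\emph{Truncation.} For $R>1$, take continuous functions $\chi_R:\mathbf R\to[0,1]$ with compact support in $(0,\infty)$, increasing in $R$ and equal to $1$ on $[1/R,2R]$. Define $\Gamma_R$ and $\eta_R$ with $h\chi_R$ in place of $h$. They are continuous, and positive for arguments in $[0,R]$.

Fix $\beta'\in(\beta,\rho)$, and consider the symmetric kernel $\Gamma_S$ on $L^2([0,S],G\rd y)$. Its Rayleigh quotient at the eigenfunction of Lemma~\ref{lem:op} tends to $\rho$ as $S\to\infty$. So for a large fixed $S$, its top eigenfunction $v$, which is continuous and positive, satisfies
\begin{equation}\label{eq:perron}
\int_0^S\Gamma_S(y,y')G(y')v(y')\rd y'\ge\beta'v(y),\qquad0\le y\le S.
\end{equation}

\emph{Conductances.} Define $\gamma_b^R$ like $\gamma_b$, with the factor $\chi_R(u+p_b)$ inserted in \eqref{eq:cond}. This is the expectation of $(\phi_n\chi_R)(U+p_b)$, where $U$ has tail $\prod_{b'\ne b}\Phi_n(u+p_{b'})$. By \eqref{eq:scale} and \eqref{eq:prod}, uniformly over columns of price at most $S$,
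\begin{equation}\label{eq:condlim}
nm\gamma_{bb'}\ge\Gamma_S(p_b,p_{b'})-o_P(1),\qquad n\gamma^R_b=\eta_R(p_b)+o_P(1).
\end{equation}

We next show that $\gamma_b^R$ is close to $\gamma_b$ for most positive columns. An edge $bb'$ at a positive column $b$ lies in the tree with probability at least $\gamma_{bb'}/\gamma_b$, as we see by rooting Wilson's algorithm at $b'$ and starting from $b$. Let $Z_R$ be the number of tight edges at positive columns whose weight lies outside $[1/R,2R]$. The remark after \eqref{eq:cond} gives
\[
\sum_{b\text{ positive}}\bigl(1-\gamma_b^R/\gamma_b\bigr)\le\E[Z_R\mid p].
\]
The expected number of edges of weight below $1/R$ is $O(nR^{-d})$. A tight edge at $b$ has weight at most $s_b$, or at most $s_b+s_{b'}$ for a child $b'$. So by Lemma~\ref{lem:forest}, at most $O_P(n)/R$ of them have weight above $2R$. Since $Z_R\le2m$, it follows that $\limsup_n\E Z_R/n\to0$ as $R\to\infty$.

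Choose $R\ge S$ so that, with probability at least $1-\eps$, all but $\eps n$ positive columns satisfy $\gamma_b^R\ge(1-\eps)\gamma_b$. We work on this event, and discard further events of probability $o(1)$. Let $V$ be the set of columns that satisfy this inequality and have $0<p_b<S$. By \eqref{eq:condlim},
\begin{equation}\label{eq:trans}
\frac{\gamma_{bb'}}{\gamma_b}\ge(1-2\eps)\frac{\Gamma_S(p_b,p_{b'})}{m\,\eta_R(p_b)}\qquad(b\in V,\ b'\ne b,\ p_{b'}\le S).
\end{equation}

\emph{Long walks.} For $b\in V$ put $\psi_b=v(p_b)/\eta_R(p_b)$. It is bounded above independently of $R$ and $\eps$, because $\eta_R\ge\eta_S$. On $(0,S)$ the density of $Y$ is $G\eta\ge G\eta_R$. So Lemma~\ref{lem:conv}, \eqref{eq:perron} and \eqref{eq:trans} give, for small $\eps$,
\[
\sum_{b'\in V'}\frac{\gamma_{bb'}}{\gamma_b}\psi_{b'}\ge\bigl(\beta'-O(\eps)\bigr)\psi_b\ge\beta\psi_b
\]
for every $b\in V$ and every $V'\subset V\setminus\{b\}$ with $|V\setminus V'|\le\eps n$. Also $|V|>\eps n$. By iteration, a walk from $V$ has probability at least $c\beta^k$ of making $k$ steps in $V$ while avoiding itself and any given set of at most $\eps n/2$ columns.

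At least $n-m$ rows are matched to columns of price zero, and each such row uses its lightest edge. The lightest edges of the rows go to independent uniform columns, so w.h.p.\ the sum of the squares of their multiplicities is $O(n)$. By the Cauchy--Schwarz inequality, at least $cn$ columns have price zero. By \eqref{eq:trans}, the next step of the walk goes to such a column with probability bounded below.

Now root Wilson's algorithm at the merged vertex, and start its first $\lfloor n/k\rfloor$ walks in $V$, as long as this is possible. While the tree has at most $\eps n/2$ positive columns, each walk has conditional probability at least $c\beta^k$ of adding a new segment as in Lemma~\ref{lem:walk}(b). The number of columns that these walks add is at most
\[
\Bigl(\frac nk\sum_b\operatorname{depth}(b)^2\Bigr)^{1/2},
\]
which is $o_P(n)$ by Lemma~\ref{lem:forest}. The new segments are disjoint, so they give distinct wrong rows. Comparison with a binomial variable proves \eqref{eq:goal}.

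Parts (a) and (b) give the upper and lower bounds on $T_n$, respectively. This completes the proof of Theorem~\ref{thm:bp}. \qed

\section{Exponential weights}\label{sec:exp}
\subsection{Proof of Theorem~\ref{thm:exact}}
We compute $\E e^{-zM_{n,m}}$ for $z\ge0$ from Lemma~\ref{lem:law}, using $M_{n,m}=\sum_au_a+\sum_bp_b$. Let $\Sur(i,j)$ count the onto maps from $i$ points to $j$ points. The event $K=k$ occurs when the first $n-k$ balls occupy exactly $m-k$ urns and the next ball lands in one of these. So
\[
\Prob(K=k)=\binom mk\Sur(n-k,m-k)\frac{m-k}{m^{n-k+1}}.
\]
The event that no column is positive contributes $\Sur(n,m)(m+z)^{-n}$. This is also the contribution of $K=0$ to the transform of the right side of \eqref{eq:exact}.

Suppose that $k\ge1$ columns are positive, and label the columns so that $p_1>\dots>p_k>p_{k+1}=\dots=p_m=0$. Put
\[
P=\sum_jp_j,\qquad F_p(u)=\exp\Bigl(-\sum_j(u+p_j)^+\Bigr),\qquad\omega_j=\int_{-p_j}^\infty e^{-zu}F_p(u)\rd u.
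\]
A row with one tight edge contributes $\omega_m=e^{-P}/(m+z)$. A row with tight edges to $i$ and $j$ contributes $\omega_{\max\{i,j\}}$.

By the matrix-tree theorem, the sum over forests is the determinant of the Laplacian of these weights, restricted to $\{1,\dots,k\}$. The constant vector is an eigenvector, with eigenvalue $(m-k)\omega_m$. For $2\le i\le k$, the vector $(1,\dots,1,1-i,0,\dots,0)$ with $i-1$ ones is an eigenvector, with eigenvalue
\[
i\omega_i+\sum_{j=i+1}^m\omega_j=\int_{-p_i}^\infty e^{-zu}\bigl(-F_p'(u)\bigr)\rd u=e^{zp_i}F_p(-p_i)\,\E e^{-zR_i}.
\]
Here $R_i$ is the lifetime of a particle born at time $-p_i$, whose death rate at time $u$ is $J(u)=\#\{j:u+p_j>0\}$.

In terms of the gaps $g_j=p_j-p_{j+1}$,
\[
e^{-(n-k+1)P}\prod_{i=2}^kF_p(-p_i)=\exp\Bigl(-\sum_{j=1}^kj(n+1-j)g_j\Bigr).
\]
The ordered positive columns and the map $f$ can be chosen in $\frac{m!}{(m-k)!}\frac{n!}{(n-k)!}\Sur(n-k,m-k)$ ways. Multiplying these factors and $e^{-zP}$, we find that the contribution to the transform is the integral over $g_1,\dots,g_k>0$ of
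\[
\Prob(K=k)\prod_{j=1}^k\Bigl(j(n+1-j)e^{-j(n+1-j)g_j}\Bigr)\cdot e^{-zp_1}\Bigl(\frac m{m+z}\Bigr)^{n-k+1}\prod_{i=2}^k\E e^{-zR_i}.
\]
So the number of positive columns has the law of $K$. Given this number, the gaps are independent exponentials with rates $j(n+1-j)$. Given the gaps, the cost has the law of $p_1$ plus the sum of independent variables: $R_2,\dots,R_k$ and $n-k+1$ exponentials of rate $m$.

Change time by $t=\int_{-p_1}^uJ$. The $j$th gap becomes an exponential of rate $n+1-j$, which we identify with the wait for the $j$th arrival. Thus $u=0$ becomes $t=\tau$. We have $\mathrm du=\mathrm dt/(1+I(t))$ before $\tau$, and $\mathrm du=\mathrm dt/m$ afterwards. In particular $p_1=\int_0^\tau\mathrm dt/(1+I(t))$. In the new time the particles die at rate $1$, and they are the first $k-1$ customers. The stays of the other $n-k+1$ customers lie after $\tau$, and give the exponentials of rate $m$. This proves \eqref{eq:exact}. \qed

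\subsection{Proof of Corollary~\ref{cor:exact}}
\emph{The mean.} For $i\le j$, the $i$th customer to arrive is present at the $j$th arrival with probability $\prod_{l=i}^{j-1}\frac{n-l}{n-l+1}=\frac{n-j+1}{n-i+1}$. So for $i<j$, this customer is present between arrivals $j-1$ and $j$ for an expected time $1/(n-i+1)$. Given $K=k$, the mean of \eqref{eq:exact} is therefore
\[
\sum_{j=1}^k\frac{\mathcal H_j}j+\frac{n-k+(n-k+1)\mathcal H_k}m.
\]
This equals $n/m$ at $k=0$, and its $k$th increment is $\mathcal H_k/k-\mathcal H_{k-1}/m$. Summation by parts gives the formula.

\emph{The variance.} Let $m=\lceil n/\alpha\rceil$. By Theorem~\ref{thm:cost}, it suffices to find the normal limit of \eqref{eq:exact} on the scale $n^{-1/2}$.

Let the urns receive balls according to independent Poisson processes $\Pi_b$ of rate $1$. We stop when $\sum_b(\Pi_b+\ind_{\{\Pi_b=0\}})$ reaches $n+1$, which happens at time $w+O_P(n^{-1/2})$. Linearizing at $w$ shows that $K-\kappa n$ is, up to $o_P(\sqrt n)$, the centered sum of the variables
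\[
\frac{\ind_{\{\Pi_b(w)=0\}}+e^{-w}\Pi_b(w)}{1-e^{-w}}.
\]
So $(K-\kappa n)/\sqrt n$ is asymptotically normal with variance $(e^w-1-w)/(\alpha(e^w-1)^2)$.

Since $1-e^{-\theta}=\kappa$, the usual expansion of a sample quantile gives $\tau-\theta=e^\theta(K-I(\theta))/n+o_P(n^{-1/2})$. Near $\theta$, the two integrands in \eqref{eq:exact} differ by $\theta e^{-\theta}(\kappa^{-1}-\alpha)+o_P(1)$. So \eqref{eq:exact} equals its value with $\theta$ in place of $\tau$, plus
\[
D\,\frac{K-I(\theta)}n+o_P(n^{-1/2}),\qquad D=\theta(\kappa^{-1}-\alpha)=\alpha\theta(e^w-1).
\]
Thus $K$ contributes $\alpha\theta^2(e^w-1-w)$ to $\sigma^2$.

Put $g(t)=1/(1-e^{-t})$ for $t<\theta$, and $g(t)=\alpha$ for $t\ge\theta$. For $t<\theta$, let $\pi=te^{-t}g$ and $Z=1+Q-\pi(1+I)$, so that the first integrand is $\pi+Z/(1+I)$. Given $I$, the variable $Q$ is binomial with parameters $I$ and $\pi\ge1-t$. Hence $\E[Z^2\mid I]\le t(1+I)$. Since $\E(1+I)^{-1}\le\min\{1,g/n\}$, the Cauchy--Schwarz inequality gives
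\[
\E\Bigl|\frac Z{1+I}-\frac{gZ}n\Bigr|\le\frac{\sqrt{2t}\,g}n,
\]
whose integral over $(0,\theta)$ is $O(1/n)$. Up to a constant and a negligible error, a customer with arrival time $U$ and stay $U'$ therefore contributes $\zeta/n$, where
\[
\zeta=\int_U^{U+U'}g\rd t-\ind_{\{U<\theta\}}\Bigl(D+\int_U^\theta te^{-t}g^2\rd t\Bigr).
\]
These contributions are i.i.d., square integrable and independent of $K$.

Put $\bar g(t)=\int_t^\infty e^{t-s}g(s)\rd s$, so that $\bar g'=\bar g-g$. Consider the martingale obtained by conditioning $\zeta$ on the customer's history up to time $t$. It jumps by $-\bar g(t)$ at a departure. Its jump $\Delta(t)$ at an arrival is zero for $t>\theta$, and satisfies
\[
\Delta(\theta-)=-D,\qquad\Delta'=\Delta+\bar g'+te^{-t}g^2\quad\text{on }(0,\theta).
\]
The solution is $\Delta=t(\bar g-g)$. Arrival and departure have densities $e^{-t}$ and $te^{-t}$, so
\[
\Var\zeta=\int_0^\infty e^{-t}\bigl(t^2(\bar g-g)^2+t\bar g^2\bigr)\rd t=\int_0^\infty e^{-t}\bigl(t^2g^2-t\bar g^2\bigr)\rd t.
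\]
The second equality is integration by parts, using $(e^{-t}\bar g^2)'=e^{-t}(\bar g^2-2\bar gg)$.

For $t<\theta$ we have $\bar g=-e^t\log(\alpha(1-e^{-t}))$. For $t>\theta$ we have $\bar g=\alpha$, and this range contributes $\alpha w(\theta^2+\theta+1)$. Adding the contribution of $K$ gives the stated value of $\sigma^2$. \qed

\end{document}
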